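# Emergence of the Peregrine rogue wave for a nonlinear Schrödinger equation with linear damping and Gaussian driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the first extreme event of the linearly damped nonlinear Schrödinger (NLS) equation with a strong, short Gaussian driver converges to the Peregrine rogue wave. The result holds for any fixed damping strength and driver width, and for algebraically or exponentially decaying initial data over a power-law range of widths. We obtain the background power, the time of the event and a rate of convergence. The phase of the driver selects either a central event or a mirror pair. At the narrow end of the range of widths, the limit changes to an Akhmediev breather.

## I. Introduction

The focusing NLS equation $iu_t+\frac12u_{xx}+|u|^2u=0$ has the Peregrine rogue wave (PRW)

$$u_{\rm PS}(x,t;t^*;P_0)=\sqrt{P_0}\left\{1-\frac{4[1+2iP_0(t-t^*)]}{1+4P_0x^2+4P_0^2(t-t^*)^2}\right\}e^{iP_0(t-t^*)}\tag{1}$$

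as a solution. We ask whether this wave forms in the damped and driven problem

$$iu_t+\tfrac12u_{xx}+|u|^2u=f-i\gamma u,\qquad f=\sqrt2\,\Gamma e^{i\theta}e^{-x^2/2\sigma_x^2-t^2/2\sigma_t^2},\tag{2}$$

on the line, with vanishing data

$$u(x,0)=U(\alpha x),\qquad U(y)=\frac1{1+y^2}\quad\text{or}\quad U(y)=\operatorname{sech}y.\tag{3}$$

Let $d=1$ or $d=\pi/2$, respectively, be the distance from the real axis to the nearest pole of $U$.

Fotopoulos et al. [1] found numerically that the driver builds a decaying support, on which a PRW-like event appears. The sequel [2] proves decay bounds, which do not identify the profile of the event.

For the integrable equation, Bertola and Tovbis [3] proved, for a class of scattering data, that the semiclassical spikes near the gradient catastrophe are PRWs. Localized and periodic perturbations of a plane wave are analyzed in [4] and [5], and small loss is treated perturbatively in [6]. The closeness estimates of [7] reach non-integrable equations, but concern small data. To our knowledge, the emergence of a PRW has not been proved for (2).

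We establish three facts, in the limit of a strong driver. First, the first extreme event converges to (1), for both types of data, at a time fixed by $d$. Second, the sign of an explicit function of $\theta$ decides whether it occurs at the center. Third, the threshold in the width of the data between the Peregrine and Akhmediev limits is sharp.

Continuous dependence cannot give these results, because over the waiting time its constant can exceed every power of the small parameter. We instead compare $u$ with an exact solution in a complex strip whose edge follows the poles of that solution. Dispersion acts as dissipation in this strip, and the loss becomes a small power.

Several ingredients are borrowed. Exponential Fourier weights are used as in [8], and tracking complex singularities is familiar from vortex sheets [9]. The exact solutions come from the Gram determinants of [10]. Their Fredholm form appears in [11], and the link between simple zeros and PRWs appears in [12].

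Section II states and proves the results. Section III discusses their scope.

## II. Analytical investigations

We describe the driver by its impulse and its duration in nonlinear units,

$$A=\sqrt\pi\,\Gamma\sigma_t,\qquad \tau=A^2\sigma_t.$$

The main simulations of [1] have $\tau=\pi/8$.

### A. The decaying support and the phase of the driver

Dropping dispersion and damping, and writing $u=-ie^{i\theta}A\sqrt g\,q(A^2t)$ with $g=e^{-x^2/\sigma_x^2}$, gives

$$q'=ig|q|^2q+F(t),\qquad F(t)=\sqrt{2/\pi}\,\tau^{-1}e^{-t^2/2\tau^2}.$$

Let $q(t;g,q_0)$ be the solution with $q(0)=q_0$, and define

$$\beta(g)=\lim_{t\to\infty}|q(t;g,0)|,\qquad P_0=A^2\beta(1)^2,\qquad M(\theta)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\lim_{t\to\infty}|q(t;1,i\epsilon e^{-i\theta})|.$$

**Lemma 1.** *Let $0<\tau\le1/2$. Then $5/6\le\beta\le1$, and $g\beta(g)^2$ increases on $[0,1]$. The function $M$ is a linear combination of $\sin\theta$ and $\cos\theta$, and $|M(\theta)-\sin\theta|<0.7$.*

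*Proof.* Put $\Phi=\int_0^tF$. Then
$$I_0:=\int_0^\infty\Phi(1-\Phi)\,dt=(2-\sqrt2)\tau/\sqrt\pi<1/6.$$
Write $q=e^{i\Theta}z$, with $\Theta=g\int_0^t|z|^2$ and $z=q_0+\int_0^tFe^{-i\Theta}$. For $q_0=0$ we have $|z|\le\Phi$, and Fubini's theorem gives $|z-\Phi|\le I_0$.

Differentiating in $g$ gives $\sup|\partial_gz|\le I_0+2I_0\sup|\partial_gz|$, so $|\partial_gz|\le1/4$. Hence $(g\beta^2)'\ge\beta(5/6-1/2)>0$.

Likewise $\sup|\partial_\epsilon z-ie^{-i\theta}|\le2I_0\sup|\partial_\epsilon z|$, so the left side is at most $1/2$. Since $|\arg z(\infty)|\le\arcsin(1/6)<0.17$, the bound on $M$ follows. Finally, $M$ is real-linear in $ie^{-i\theta}$. ∎

Thus $M$ vanishes at exactly two phases. It is positive at $\pi/4$ and $3\pi/4$, and negative at $5\pi/4$ and $7\pi/4$.

### B. Emergence of extreme wave events

**Theorem.** *Fix $\gamma\ge0$, $\sigma_x>0$, $\tau\in(0,1/2]$, a profile $U$ from (3), and $\theta$ with $M(\theta)\ne0$. There are $\nu,c_*>0$ with the following property. Let $A$ be large, let*

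$$A^{1-\nu}\le\alpha\le c_*A/\log A,\tag{4}$$

*and define $\kappa\asymp(\alpha\log A/A)^{1/3}$ by*

$$\frac{\kappa^3}{4-2\kappa^2}=\frac{\alpha\log P_0}{2d\sqrt{P_0}}.$$

*Then there is a point $(x^*,t^*)$, with*

$$t^*=\frac{d}{\alpha\sqrt{P_0}}\big(1+O(\kappa^2)\big),$$

*at which the solution of (2)–(3) has its first extreme event, in the following sense.*

*(i) For all $x$ and $0\le t\le t^*$, with $g=e^{-x^2/\sigma_x^2}$,*

$$\Big||u|^2-A^2g\,|q(A^2t;g,0)|^2\Big|\le CP_0\Big(\kappa^2+\big(1+P_0(t^*-t)\big)^{-2}\Big).$$

*(ii) Fix $R\ge1$, and suppose $R\kappa\le1$ and $A\ge A_0(R)$. For a real constant $\Theta^*$,*

$$\big|u(x,t)-e^{i\Theta^*}u_{\rm PS}(x-x^*,t;t^*;P_0)\big|\le C_R\,\kappa\sqrt{P_0}$$

*whenever $\sqrt{P_0}\,|x-x^*|\le R$ and $P_0|t-t^*|\le R$.*

*(iii) If $M(\theta)>0$, then $x^*=0$. If $M(\theta)<0$, then $|x^*|\ge3/(\kappa\sqrt{P_0})$, the same event occurs at $-x^*$, and $|u(0,t)|^2=P_0(1+O(\kappa^2))$ during the time window of (ii).*

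*(iv) If $M(\theta)>0$ and $\kappa\to\kappa_\infty>0$, the rescaled event converges, up to a phase, to the Akhmediev breather of wavenumber $\kappa_\infty$. Its amplification is $1+\sqrt{4-\kappa_\infty^2}<3$.*

In particular, the limit is exactly the PRW whenever $A^{1-\nu}\le\alpha=o(A/\log A)$. By (iv), the upper restriction cannot be relaxed.

**Rescaling.** Put $\delta=P_0^{-1/2}$, $\varepsilon=\alpha\delta$, $L=\log(1/\delta)$ and $u=-ie^{i\theta}\delta^{-1}\psi(x/\delta,t/\delta^2)$. From now on $x,t$ are the rescaled variables, and

$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=iF_1(t)G(x)-i\gamma\delta^2\psi,\qquad\psi(x,0)=i\delta e^{-i\theta}U(\varepsilon x).\tag{5}$$

Here $G=e^{-\delta^2x^2/2\sigma_x^2}$ and $F_1(t)=\beta_1^{-3}F(t/\beta_1^2)$, with $\beta_1=\beta(1)$.

The modulational growth rate is $\Omega(k)=k\sqrt{1-k^2/4}$. Let $\lambda+vk$ be its tangent at $\kappa$. Then $\lambda\asymp\kappa^3$ and $v=1-\frac38\kappa^2+O(\kappa^4)$. The definition of $\kappa$ says that $\lambda/v=\varepsilon L/d$. Set

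$$T=\frac L\lambda=\frac d{\varepsilon v},\qquad\mathcal N(t)=\delta e^{\lambda t}.$$

**Conventions.** We choose a small constant $\eta$, then $c_*$ (so that $\kappa\ll\eta$), then $\nu$, and finally $\delta$. Constants $c,C$ do not depend on $\nu,\kappa,\delta$, and those in $O(\eta)$ do not depend on $\eta$. The symbol $\Pi$ denotes any factor bounded by $C\delta^{-C\nu}$. By (4), this includes fixed powers of $\varepsilon^{-1}$, $\kappa^{-1}$ and $T$, and also $e^{C\sqrt L}$.

We use the norms

$$\|z\|_{r,\rho}=\|\langle k\rangle^re^{\rho|k|}\hat z\|_{L^2}.$$

Uniformly in $\rho\ge0$, they are equivalent to the $H^r$ norms on the lines $\operatorname{Im}x=\pm\rho$. So for $0\le r\le1$, multiplication by an analytic function is bounded by its $C^2$ norm on that strip. For $r=1$ the space is an algebra, and it is invariant under conjugation on the real axis.

### C. The driving stage and the linear growth

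**The support.** Choose $t_0=C\sqrt L$ so that $F_1(t_0)+\int_{t_0}^\infty F_1\le\delta^{10}$. Define

$$b=\beta_1^{-1}G\,q(t/\beta_1^2;G^2,0)\quad(t\le t_0),\qquad b=B(x)e^{iS(x,t)}\quad(t\ge t_0),$$

where $B=|b(x,t_0)|$ and $S_t=B^2$. By Lemma 1, $B\le1+C\delta^{10}$ and $B(0)=1+O(\delta^{10})$.

Treat $q$ and $\bar q$ as independent unknowns. By Gronwall's inequality, up to time $t_0$ they are analytic and bounded for $g$ within $1/\Pi$ of $[0,1]$, and at $t_0$ they are bounded away from zero. Hence, for $|\operatorname{Im}x|\le\delta^{-1/2}$ and $t\le T$, the functions $e^{\pm iS}$ are bounded and

$$|\partial_x^l(b,B,S)|\le\Pi\,\delta^le^{-c\delta^2(\operatorname{Re}x)^2},\qquad0\le l\le4.\tag{6}$$

**The seed.** On $[0,t_0]$, with $b_0=b(0,t)$, let $\ell$ solve

$$i\ell_t+\tfrac12\ell_{xx}+2|b_0|^2\ell+b_0^2\bar\ell=0,\qquad\ell(0)=\psi(0).$$

We have $\hat U(\xi)=\pi e^{-|\xi|}$ or $\pi\operatorname{sech}(\pi\xi/2)$. Gronwall's inequality therefore shows that $\ell,\ell_x,x\ell$ are $O(\Pi\delta)$ in $\|\cdot\|_{1,d/\varepsilon-1}$.

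The residual of $b+\ell$ in (5) consists of $b_{xx}/2$, the damping, terms containing $(b-b_0)\ell$, and terms nonlinear in $\ell$. By (6), each is $O(\Pi\delta^{3/2})$. A second use of Gronwall's inequality gives

$$\|\psi-b-\ell\|_{1,d/\varepsilon-1}\le\Pi\delta^{3/2},\qquad0\le t\le t_0.\tag{7}$$

For $t\ge t_0$, let $h=a+ip$ solve $ih_t+\frac12h_{xx}+h+\bar h=0$ with $h(t_0)=e^{-iS(0,t_0)}\ell(t_0)$. Its Fourier modes $(\hat a,\hat p)$ evolve by the matrix

$$\mathcal A_k=\begin{pmatrix}0&k^2/2\\2-k^2/2&0\end{pmatrix}.$$

Let $\tilde k$ be the point of $[\varepsilon^2,\sqrt2]$ nearest to $|k|$. Put $m(k)=\tilde k/\sqrt{4-\tilde k^2}\le1$ and $\tilde\Omega(k)=\Omega(\tilde k)$. Direct calculation and concavity give

$$\tfrac{k^2}4(m^{-1}-m)+m\le\tilde\Omega(k)\le\lambda+v|k|.\tag{8}$$

The left side bounds the growth rate of $(|\hat a|^2+m^2|\hat p|^2)^{1/2}$. Also, $xh$ solves the same equation as $h$, with source $h_x$. Thus, with $\rho_1(t)=v(T-t)-1$,

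$$\|h\|_{1,\rho_1}+\|h_x\|_{1,\rho_1}+\|xh\|_{1,\rho_1}\le\Pi\mathcal N(t),\qquad t_0\le t\le T/2.\tag{9}$$

**The growing packet.** On $I=[(1-\eta)\kappa,(1+\eta)\kappa]$, write

$$\hat a+m\hat p=\delta\varepsilon^{-1}\hat U(k/\varepsilon)M_ke^{\Omega t}.$$

The coefficient $M_k$ is real, and its first two derivatives are $O(\Pi)$.

To evaluate it, note that $b_0e^{-i(S(0,t_0)+t-t_0)}=1+O(e^{-ct^2})$ on $[0,t_0]$. In this rotating frame, the modes of $\ell$ evolve by $\mathcal A_k+O(e^{-ct^2})$. After factoring out $e^{t\mathcal A_k}$, their propagator is bounded and Lipschitz in $k\in[0,1]$, uniformly in $t_0$. At $k=0$, the first component tends to $M(\theta)$ by definition. Hence

$$M_k=M(\theta)+O(\kappa)+o(1).$$

Let $\varsigma=\operatorname{sign}M(\theta)$ and $\varphi(k)=\arcsin(k/2)$. Let $\Xi$ be a smooth cutoff adapted to $I$ and equal to $1$ on its middle half. Define

$$\omega(k)=\frac{\delta\,\hat U(k/\varepsilon)\,|M_k|\,\Xi(k)}{4\pi\varepsilon k},\qquad h_I=4\varsigma\int_I\omega\,e^{\Omega t}(\sin\varphi+i\cos\varphi)\cos kx\,dk.$$

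Then $h_I$ is the growing part of $h$, cut off by $\Xi$. Outside the middle half of $\pm I$, the second inequality in (8) has a gap of at least $c\eta^2\kappa^3$. Since $\kappa^3T\asymp L$,

$$\|h-h_I\|_{1,\rho_1}\le\Pi\delta^{\eta^3}\mathcal N\qquad\text{at }t=T/2.\tag{10}$$

We measure the packet by

$$\mu(y,t)=\frac2\kappa\int_I\omega\,e^{ky+\Omega t}\,dk.$$

For $0\le t\le T$ and $y\le v(T-t)$,

$$-L-dk/\varepsilon+ky+\Omega t\le\log\mathcal N(t)+t(\Omega-vk-\lambda)\le\log\mathcal N(t).$$

So in this range $\omega e^{ky+\Omega t}$, its first two $k$-derivatives, and $\mu$ are all $O(\Pi\mathcal N)$.

Laplace's method gives $\mu(0,T)\asymp(\varepsilon\kappa\sqrt L)^{-1}$, which lies between $c\varepsilon^{-1/2}$ and $C\varepsilon^{-2}$. Since $\partial_t\log\mu\asymp\kappa$, the time $t_1$ defined by $\mu(0,t_1)=1$ satisfies

$$T-t_1\asymp\kappa^{-1}\log(1/\varepsilon).\tag{11}$$

### D. An exact solution and its complex poles

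For constants $C_l$ and nodes $\varphi_l$, Lemma 1 of [10] shows that

$$\Delta_j=\det\left[\delta_{il}-\frac{C_l\,e^{2ix\sin\varphi_l+t\sin2\varphi_l-2ij\varphi_l}}{\sin\frac12(\varphi_i+\varphi_l)}\right]$$

satisfies the Hirota equations

$$(D_x^2+2iD_t)\Delta_1\cdot\Delta_0=0,\qquad(D_x^2+2)\Delta_0\cdot\Delta_0=2\Delta_1\Delta_{-1}.$$

In the notation of [10], take $p=-e^{-i\varphi}$, $q=e^{i\varphi}$, $x_1=x$ and $x_2=it/2$. The relation $pq=-1$ gives $\partial_{x_{-1}}=-\partial_x$ on the determinant.

Take nodes $\varphi(k)$ and $\varphi(k)+\pi$, with weights $\varsigma\omega\,dk$ and $-\varsigma\omega\,dk$. Passing to the limit of Riemann sums preserves the Hirota equations and gives

$$\Delta_j=\det(1-K),\qquad K=\begin{pmatrix}K_+&-J_+\\J_-&K_-\end{pmatrix}\quad\text{on }L^2(I)^2.$$

With $X_\pm(k)=\sqrt\omega\,e^{(\pm ikx+\Omega t)/2-ij\varphi}$, the kernels are

$$K_\pm=\frac{\varsigma X_\pm(k)X_\pm(k')}{\sin\frac12(\varphi+\varphi')},\qquad J_\pm=\frac{\varsigma X_\pm(k)X_\mp(k')}{\cos\frac12(\varphi+\varphi')}.$$

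Exchanging the blocks shows that $\Delta_j$ is even in $x$, and that $\overline{\Delta_j}=\Delta_{-j}$ for real $x,t$. Thus $Q=\Delta_1/\Delta_0$ and $n=|Q|^2=\Delta_1\Delta_{-1}/\Delta_0^2$ satisfy

$$iQ_t+\tfrac12Q_{xx}+(n-1)Q=0,\qquad n=1+\partial_x^2\log\Delta_0,\qquad n\,\partial_x\arg Q=-\partial_x\partial_t\log\Delta_0.\tag{12}$$

The last identity follows from conservation of mass and parity. Moreover,
$$\operatorname{tr}K|_{j=0}-\operatorname{tr}K|_{j=1}=h_I.$$

**Lemma 2.** *If $0\le t\le T$, $|\operatorname{Im}x|\le v(T-t)$ and $\mu(|\operatorname{Im}x|,t)\le e^{10}$, then for $|j|\le1$,*

$$|\Delta_j-1|\le\frac{\Pi\mathcal N}{1+(\operatorname{Re}x)^2},\qquad|\Delta_j-1+\operatorname{tr}K|\le\frac{\Pi\mathcal N^2}{1+(\operatorname{Re}x)^2}.$$

*Proof.* In the $l$-th term of the Fredholm series, integrate by parts twice in the first variable. Only the first weight, row and column are differentiated. Hadamard's inequality bounds the term by

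$$\Pi\mathcal N\,\frac{l^{l/2}(C\mu)^{l-1}}{l!\,(1+(\operatorname{Re}x)^2)}.$$

Sum over $l\ge1$ and over $l\ge2$, using $\mu\le\Pi\mathcal N$ in the second sum. ∎

**Lemma 3.** *There are a constant $D_0$ and a real point $(x_*,t_*)$, with $t_*=t_1+O(\eta/\kappa)$ and $|x_*|\le\Pi$, such that the following hold. Write $s=t_*-t$.*

*(a) If $D_0\le D\le1/\kappa$ and $|\operatorname{Im}x|\le(1-\kappa^2/6)s-D$, then $\mu(|\operatorname{Im}x|,t)\le2$ and $|\Delta_0|\ge c\kappa^2$. The analytic continuations satisfy*
$$|\partial_x^l(n-1)|+|\partial_x^{l+1}\arg Q|\le C_lD^{-2-l}.$$

*(b) For real $x$ and $t\le t_*+1/\kappa$, we have $\Delta_0\ge c\kappa^2$ and $|Q|+|Q_x|\le C$.*

*(c) For $|\xi|,|t'|\le R\le1/\kappa$,*
$$Q(x_*+\xi,t_*+t')=\frac{\xi^2+(t'-i)^2+1/4}{\xi^2+t'^2+1/4}+O_R(\kappa).$$

*(d) If $\varsigma=1$, then $x_*=0$. If $\varsigma=-1$, then $|x_*|\ge3/\kappa$, and $n(0,t)=1+O(\kappa^2)$ for $|s|\le1/\kappa$.*

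*Proof.* **Step 1: reduction to rank two.** We allow complex $x,t$ with $\mu(|\operatorname{Im}x|,\operatorname{Re}t)\le e^{10}$, and real $j\in[-1,1]$. Statements about the $+$ block alone need only $\mu(-\operatorname{Im}x,\operatorname{Re}t)\le e^{10}$.

Expand the two trigonometric kernels in Taylor series about $(\kappa,\kappa)$. This writes each operator as a geometrically convergent sum of rank-one operators. Since $\|X_\pm\|^2=\kappa\mu/2$, we obtain, in trace norm,

$$R_\pm:=K_\pm-\tfrac{2\varsigma}\kappa X_\pm X_\pm^T=O(\eta\mu),\qquad J_\pm=\varsigma X_\pm X_\mp^T+O(\kappa^3).$$

Define

$$\zeta_\pm=\tfrac{2\varsigma}\kappa X_\pm^T(1-R_\pm)^{-1}X_\pm.$$

Then $\det(1-K_\pm)=(1-\zeta_\pm)\det(1-R_\pm)$. The determinant is Lipschitz on bounded sets of trace-class operators, so the rank-one formula gives

$$\Delta_j=\mathcal Y\Big[(1-\zeta_+)(1-\zeta_-)+\tfrac{\kappa^2}4\zeta_+\zeta_-+O(\kappa^3)\Big].\tag{13}$$

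Here $\mathcal Y=\det(1-R_+)\det(1-R_-)=1+O(\eta)$, and its first derivatives are $O(\kappa)$.

Each derivative multiplies $X_+$ by an explicit function of $k$. We have $k=\kappa(1+O(\eta))$, $\Omega-k=-\frac18\kappa^3(1+O(\eta))$ and $\Omega-2\varphi=O(\kappa^3)$. Therefore

$$\partial_x\zeta_+=i\kappa(\zeta_++O(\eta)),\qquad(\partial_t+i\partial_x)\zeta_+=-\tfrac{\kappa^3}8(\zeta_++O(\eta)),\qquad(\partial_j+i\partial_t)\zeta_+=O(\kappa^3).\tag{14}$$

Second derivatives are $O(\kappa^2)$. Also $\zeta_-(x)=\zeta_+(-x)$. Below, $j=0$ unless it is shown.

**Step 2: the first real zero.** For real $|x|,|t-t_1|\le4/\kappa$,

$$\zeta_+=\varsigma e^{i\kappa x+\kappa(t-t_1)}+O(\eta).\tag{15}$$

By a degree argument, $\zeta_+=1$ has a real solution with $t=t_1+O(\eta/\kappa)$. There is none for $t<t_1-C\eta/\kappa$, because $|\zeta_+|\le(1+O(\eta))\mu(0,t)$. By the Riemann–Lebesgue lemma, there is none for large $|x|$ in this time range.

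Let $(x_*,t_*)$ be a real solution with least time. By (13), $\Delta_0=O(\kappa^2)$ there, so Lemma 2 gives $|x_*|\le\Pi$.

**Step 3: a zero-free region.** Let $\Sigma=\{s>0,\ \operatorname{Im}x\ge-(1-\kappa^2/6)s\}$. Since $\Omega(k)/k>1-\kappa^2/6$ on $I$, we have $\mu(-\operatorname{Im}x,t)\le\mu(0,t_*)\le2$ in $\Sigma$.

By (14), any zero of $1-\zeta_+$ in $\Sigma$ is simple and moves with velocity

$$\dot x=i\Big(1-\tfrac{\kappa^2}8\big(1+O(\eta)\big)\Big).$$

If it lies in the lower half-plane, follow it forward in time. Otherwise follow it backward. In either case it stays in $\Sigma$ until it meets the real axis, and it does so before $t_*$. This is impossible, so $\Sigma$ contains no zero.

At a point as in (a), it follows that $|1-\zeta_\pm|\ge c\kappa D$. Otherwise (14) and Rouché's theorem would produce a zero within distance $D/2$.

On a sufficiently small polydisc of radius comparable to $D$, the factors $1-\zeta_\pm$ change by at most half their size. Their product dominates the bracket in (13) when $D\ge D_0$. So $\log\Delta_0$ is analytic on the polydisc, and its real part has bounded oscillation. Cauchy estimates and (12) give (a).

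For real $x,t$ we have $\zeta_-=\overline{\zeta_+}$, so (13) gives $\Delta_0\asymp|1-\zeta_+|^2+\kappa^2$. Changing $j$ or the complex variable $x$ by at most $1$ changes $\zeta_\pm$ by $O(\kappa)$. Hence $|\Delta_j(x',t)|\le C\Delta_0(x,t)$ for $|x'-x|\le1$, which gives (b).

**Step 4: the profile.** At $(x_*,t_*)$, the vector $Y=(1-R_+)^{-1}X_+$ satisfies $X_+^TY=\varsigma\kappa/2$ and $\|Y\|^2=O(\kappa)$. Differentiating the definition of $\zeta_+$ there gives

$$\partial_x\zeta_+=\tfrac{2\varsigma}\kappa\,Y^T(\partial_xK_+)Y.$$

The identity $\frac12(k+k')=2\sin\frac{\varphi+\varphi'}2\cos\frac{\varphi-\varphi'}2$ yields $\partial_xK_+=2i\varsigma X_+X_+^T+O(\kappa^3)$. Consequently $\partial_x\zeta_+=i\kappa+O(\kappa^3)$. By (14) and conjugation,

$$\zeta_\pm=1+\kappa(\pm i\xi+t'-ij)+O_R(\kappa^2).$$

Substitution in (13) gives

$$\Delta_j=\mathcal Y\kappa^2\big[\xi^2+(t'-ij)^2+\tfrac14+O_R(\kappa)\big],$$

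which together with (b) proves (c).

**Step 5: the sign.** Let $\varsigma=1$. The operator $K_+(x_*,t_*)$ has eigenvalue $1$, and its kernel is dominated by the nonnegative symmetric kernel of $K_+(0,t_*)$. So the top eigenvalue of $K_+(0,t_*)$ is at least $1$. That eigenvalue is continuous in $t$ and tends to $0$ as $t\to-\infty$. Minimality of $t_*$ forces it to equal $1$ at $t_*$, and we may take $x_*=0$.

If $\varsigma=-1$, then (15) excludes $|x_*|<3/\kappa$. It also keeps $1-\zeta_\pm$ away from zero on a disc of radius $c/\kappa$ about $x=0$. A Cauchy estimate finishes (d). ∎

### E. Stability up to the extreme event

**The strip.** Fix a large constant $s_0$. For $s=t_*-t\ge s_0$, put

$$\rho(t)=\min\big\{\rho_1(t),\ (1-\kappa^2/4)s-s^{1/3}\big\},\qquad\|\cdot\|=\|\cdot\|_{1,\rho(t)}.$$

This radius is positive and strictly decreasing. By (11), the second entry minus the first is at least $\kappa^2s/9-s^{1/3}-C\nu L/\kappa$. Hence $\rho=\rho_1$ when $s\ge\sqrt\nu\,T$.

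**The error equation.** We take $Q\equiv1$ on $[t_0,T/2]$, and the solution of Section II.D on $[T/2,t_*-s_0]$. Write

$$\psi=e^{iS}Q\,(B+e).$$

Substituting in (5) and using (12) gives

$$\mathcal Le=-n\big[B(e^2+2|e|^2)+|e|^2e\big]-\mathcal R,\tag{16}$$

where

$$\mathcal Le=ie_t+\tfrac12e_{xx}+B^2(e+\bar e)+(W_1+iW_2)e_x+W_3(e+\bar e)+W_4e.$$

The coefficients and the residual are

$$W_1=\frac{n_x}{2n},\qquad W_2=\partial_x\arg Q+S_x,\qquad W_3=B^2(n-1),$$

$$W_4=(B^2-1)(n-1)+iS_x\frac{Q_x}Q+\tfrac i2S_{xx}-\tfrac12S_x^2+i\gamma\delta^2,$$

$$e^{iS}Q\,\mathcal R=bQ(B^2-1)(n-1)+b_xQ_x+\tfrac12b_{xx}Q+i\gamma\delta^2bQ-iF_1G.$$

By Lemmas 2 and 3(a), $Q^{\pm1}=O(\Pi)$ in the strip, and $Q-1$ decays quadratically. Also $|B^2-1|\le\Pi\delta(1+|x|)$. With (6), this gives $W_4=O(\Pi\delta)$ in $C^2$ of the strip.

It also gives $\|\mathcal R\|\le\Pi\delta^{3/2}$ on the first interval and $\|\mathcal R\|\le\Pi\delta$ on the second. Thus, on both,

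$$\|\mathcal R\|\le\Pi\delta^{1/2}\mathcal N.\tag{17}$$

**Lemma 4.** *On either interval, if $\mathcal Lz=\mathcal F$, then for $t'\le t$,*

$$\frac{\|z(t)\|}{\mathcal N(t)}\le\delta^{-C\sqrt\nu}\left(\frac{\|z(t')\|}{\mathcal N(t')}+\int_{t'}^t\frac{\|\mathcal F\|}{\mathcal N}\right).$$

*Proof.* Write $z=a+ip$ and $\chi(k)=\min(|k|^3,|k|)$. Set

$$E(k)=\langle k\rangle^2e^{2\rho|k|}\big(|\hat a|^2+m^2|\hat p|^2\big),\qquad\mathcal E^2=\int E\,dk,\qquad\mathcal D^2=\int\chi E\,dk.$$

Then $\mathcal E$ and $\|z\|$ are equivalent up to a factor $\Pi$. Apart from $W_4$ and $\mathcal F$, the equations are

$$a_t=-\tfrac12p_{xx}-W_1p_x-W_2a_x,\qquad p_t=\tfrac12a_{xx}+2B^2a+W_1a_x-W_2p_x+2W_3a.$$

**The principal part.** The multiplier $\mathcal W=m^{1/2}\langle k\rangle e^{\rho|k|}$ satisfies $|(\log\mathcal W)'|\le\Lambda$ for some $\Lambda\le\Pi$. By (6),

$$\|\mathcal WB^2\mathcal W^{-1}-B^2\|_{L^2\to L^2}\le C\int\Lambda|k|e^{\Lambda|k|}\,|\widehat{B^2}|\,dk\le\Pi\delta^{1/2}.$$

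Up to this error, the principal part of $\frac12(\mathcal E^2)'$ pairs the weighted $a$ and $mp$ through the symmetric operator

$$\tfrac{k^2}2(m^{-1}-m)+2m^{1/2}B^2m^{1/2}.$$

By (8) and $B\le1+C\delta^{10}$, this operator lies between $0$ and $2\tilde\Omega+C\delta^{10}$. Including the motion of the strip, the contribution is at most

$$\int(\tilde\Omega+\rho'|k|)E\,dk+\Pi\delta^{1/2}\mathcal E^2.$$

**The variable coefficients.** Define

$$w=\varepsilon^2\quad(s\ge\sqrt\nu\,T),\qquad w=\max(\kappa,s^{-1/3})\quad(s<\sqrt\nu\,T).$$

In $C^2$ of the strip, $W_1=O(w^3)$ and $W_2,W_3=O(w^2)$. In the first case this follows from Lemma 2, since $\mathcal N\le\delta^{\sqrt\nu}$. In the second it follows from Lemma 3(a) with $D=1/(2w)$.

Since $\varepsilon^2\le w\le1$, we have the pointwise inequalities

$$\langle k\rangle\le C(1+\chi),\qquad|k|\le Cm\langle k\rangle,\qquad k^2\langle k\rangle^{-1}+m^2\langle k\rangle\le C(w^2+\chi/w).$$

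They imply

$$\|a\|_{3/2,\rho}+\|p_x\|_{1/2,\rho}\le C(\mathcal E+\mathcal D),\qquad\|a_x\|_{1/2,\rho}+\|m^2p\|_{3/2,\rho}\le C(w\mathcal E+w^{-1/2}\mathcal D).$$

Estimate each $H^1$ pairing by the product of an $H^{3/2}$ norm and an $H^{1/2}$ norm. The terms with $W_1,W_2,W_3$ then contribute at most

$$Cw^3(\mathcal E+\mathcal D)^2+Cw^2(\mathcal E+\mathcal D)(w\mathcal E+w^{-1/2}\mathcal D)\le C\big(w^3\mathcal E^2+w^{3/2}\mathcal E\mathcal D+w^{3/2}\mathcal D^2\big).\tag{18}$$

**Absorption.** Dispersion supplies the inequality

$$\tilde\Omega-|k|\le-c\chi+\varepsilon^2.\tag{19}$$

For $s\ge\sqrt\nu\,T$ we have $\rho'=-v$, and (19) gives $\tilde\Omega-v|k|\le-c\chi+C\kappa^3$. Average this with (8), using weights $\varepsilon$ and $1-\varepsilon$:

$$\tilde\Omega+\rho'|k|\le\lambda+C\varepsilon\kappa^3-c\varepsilon\chi.$$

The last term absorbs the $\mathcal D$ terms in (18), so

$$\mathcal E'\le(\lambda+C\varepsilon\kappa^3+C\varepsilon^2)\mathcal E+\Pi\|\mathcal F\|.$$

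The excess over $\lambda$ has bounded integral on $[0,T]$.

For $s<\sqrt\nu\,T$ we have $-\rho'\ge1-Cw^2$. So (19) gives $\tilde\Omega+\rho'|k|\le Cw^3-c\chi$. As $w$ is small, the $\mathcal D$ terms in (18) are again absorbed, and

$$\mathcal E'\le C(\kappa^3+s^{-1})\mathcal E+\Pi\|\mathcal F\|.$$

The integral of this rate is at most $C\sqrt\nu\,L+C\log T\le C\sqrt\nu\,L$. Gronwall's inequality proves the lemma. ∎

**Proof of the Theorem.** Equation (5) is locally well posed in the algebra $\|\cdot\|_{1,\rho}$, for a time controlled by the norm. So the solution stays in the shrinking strip as long as the bounds below hold. The strict decrease of $\rho$ supplies the regularity used in Lemma 4.

*From $t_0$ to $T/2$.* Apply Lemma 4 to $z=e-h$. By (7), $\|z(t_0)\|\le\Pi\delta^{1/2}\mathcal N$. Suppose $\|z\|\le\mathcal N$, and note that $\mathcal N\le\delta^{1/2}$ here. Then (6), (9), (16) and (17) give $\|\mathcal Lz\|\le\Pi\delta^{1/2}\mathcal N$. By continuity,

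$$\|e-h\|\le\delta^{1/2-C\sqrt\nu}\mathcal N.$$

*From $T/2$ to $t_*-s_0$.* At $T/2$, the new error is $[e_{\rm old}-B(Q-1)]/Q$. Lemma 2 gives

$$\|Q-1-h_I\|+\|(B-1)(Q-1)\|\le\Pi\delta.$$

With (10), the new error therefore has norm at most $\Pi\delta^{\eta^3}\mathcal N$.

Suppose $\|e\|\le\delta^{\eta^3/2}\mathcal N$. Since $\mathcal N\le1$, the right side of (16) has norm at most $\Pi\delta^{\eta^3}\mathcal N$. Lemma 4 then gives $\|e\|\le\delta^{\eta^3-C\sqrt\nu}\mathcal N$. For $C\sqrt\nu<\eta^3/4$, this closes the bootstrap.

*Through the event.* By (11), $t_*+R\le T-2$. On $[t_*-s_0,t_*+R]$, Lemma 3(b) bounds $bQ$ in $W^{1,\infty}$. By Lemma 2, its residual in (5) is $O(\Pi\delta)$ in $H^1$. The ordinary Gronwall estimate on this bounded interval gives

$$\|\psi-bQ\|_{L^\infty}\le\delta^{\eta^3/4}\le\kappa^2,\qquad T/2\le t\le t_*+R.\tag{20}$$

Before $T/2$, we have $\|\psi-b\|_{L^\infty}\le\Pi\delta^{1/2}$.

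*Conclusion.* Put $x^*=\delta x_*$ and $t^*=\delta^2t_*$. By (11), $t_*=(d/\varepsilon)(1+O(\kappa^2))$, which gives the formula for $t^*$.

Statement (i) follows from (20), Lemma 3(b), and Lemma 3(a) with $D=\min(s/2,1/\kappa)$. Near $(x_*,t_*)$, (6) gives $b=e^{iS(0,t_*)+i(t-t_*)}+O(\Pi\delta)$. So Lemma 3(c) gives (ii), and Lemma 3(d), with evenness, gives (iii).

For (iv), note that $T-t_1=O(\log T)$. Hence the probability measure $(2/\kappa)\omega e^{\Omega t_1}dk$ concentrates at $\kappa_\infty$. Write $\varphi_\infty=\varphi(\kappa_\infty)$. Dominated convergence in the Fredholm series gives, locally uniformly,

$$\Delta_j(x,t_1+t')\to(1-Z_+)(1-Z_-)+\tan^2\!\varphi_\infty\,Z_+Z_-,\qquad Z_\pm=e^{\pm i\kappa_\infty x+\Omega(\kappa_\infty)t'-2ij\varphi_\infty}.$$

Similarly $\det(1-K_+)\to1-Z_+$, so $t_*-t_1\to0$. The limit of $Q$ is the Akhmediev breather. Its peak $1+2\cos\varphi_\infty$ occurs at $x=0$ and $e^{\Omega(\kappa_\infty)t'}=\cos\varphi_\infty$. This point lies in the window of (20) with $R=1/(2\kappa_\infty)$. ∎

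## III. Discussion and Conclusions

The theorem turns the main observation of [1] into an exact limit for the same equation, driver and families of data. The support has density $A^2g\beta(g)^2$ to leading order, and the first event on it is a PRW with peak density $9P_0$. Algebraic and exponential data give the same limit. Their leading-order event times differ only through the pole distance $d$.

The phase criterion agrees with the four simulations of [1], which show central focusing at $\theta=\pi/4$ and $3\pi/4$ and none at $5\pi/4$ and $7\pi/4$. In the regime treated here, the last two phases move the event away from the center rather than suppress it.

The result is asymptotic, and we have not computed $\nu$. It covers the values of $\gamma$, $\sigma_x$ and $\tau$ used in the main simulations of [1]. It does not cover their impulse $A\approx0.89$, so the agreement just noted is qualitative.

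Three problems remain open here: data of fixed width as $A\to\infty$, damping strong enough to reduce the support appreciably before the event, and the patterns that follow the first event.
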